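\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\e{{\varepsilon}}
\def\h{{\mathfrak h}}
\def\N{{\mathcal N}}
\def\bv{{\mathbf v}}
\def\bm{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\Id{{\rm Id}}
\def\Ker{{\rm Ker}\,}
\def\Ima{{\rm Im}\,}
\def\codim{{\rm codim}\,}
\def\dist{{\rm dist}}
\def\Sess{\sigma_{\rm ess}}

\title{The fine structure of the plasmonic spectrum of a bowtie antenna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The spectrum of the Poincar\'e variational operator of a symmetric bowtie with straight tips is known to be $[0,1]$. We prove that a piecewise $C^1$ planar inclusion has this spectrum if and only if it fails to be Lipschitz, whereas a bowtie whose wings are merely Lipschitz may have spectral gaps. For any number of curved $C^{1,\gamma}$ wings meeting at nonzero angles, we then determine the spectral type. The absolutely continuous spectrum is $[0,1]$, with an explicit multiplicity; there is no singular continuous spectrum; and eigenvalues can accumulate only at $1/2$. Finally, when the wings are pulled apart by a distance of order $\delta$, we show that the number of eigenvalues in an interval $(0,\beta)$ below the continuous spectrum is $\Lambda(\beta)|\log\delta|+O(1)$, with an explicit function $\Lambda$.
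\end{abstract}

\section{Introduction}

A metallic particle much smaller than the wavelength can resonate with light, because the real part of its permittivity is negative at optical frequencies. The resulting fields concentrate at sharp tips and in narrow gaps. Bowtie antennas, made of two wings whose tips face each other, exploit both effects.
\medskip

In the electrostatic approximation, the resonances of a planar inclusion $D$ are encoded in its Poincar\'e variational operator $T_D$ \cite{KPS}. The transmission problem with relative permittivity $1-1/\beta$ is ill-posed exactly when $\beta\in\sigma(T_D)\subset[0,1]$. If $D$ is Lipschitz, the nontrivial part of $T_D$ is the Neumann-Poincar\'e operator, up to a sign and a shift by $1/2$. For smooth $D$, it has only eigenvalues, which tend to $1/2$. A corner of angle $\alpha<\pi$ creates the essential spectrum $[\frac{\alpha}{2\pi},1-\frac{\alpha}{2\pi}]$ \cite{PP,BZ}, which is absolutely continuous for a lens \cite{KLY}. Perfekt \cite{P} treated piecewise $C^3$ Jordan curves with one corner, and indicated that his method extends to several corners. He proved that the absolutely continuous spectrum is simple, that there is no singular continuous spectrum, and that eigenvalues can accumulate only at $1/2$ and at the two ends of the essential spectrum. Embedded eigenvalues do occur \cite{LS}.
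\medskip

Less is known outside the Lipschitz class. Bonnetier, Dapogny, Triki and Zhang \cite[Theorem 1]{BDTZ} proved that $\sigma(T_D)=\Sess(T_D)=[0,1]$ for a bowtie which, near its center, consists of two opposite straight sectors of equal angle. Their proof uses Weyl sequences and leaves the nature of this spectrum open. Jung and Lim \cite{JL} diagonalized the operator for two tangent circles and found absolutely continuous spectrum on the whole interval. Ruiz \cite{R} recently analyzed self-similar chains of smooth inclusions.
\medskip

The purpose of this article is to strengthen the theorem of \cite{BDTZ} in two ways. First, we identify the inclusions for which it holds. If $D$ is piecewise $C^1$, cusps being allowed, then
$$\sigma(T_D)=[0,1]\quad\Longleftrightarrow\quad D\text{ is not Lipschitz};$$
see Theorem \ref{th.full}. Contact between two wings is not sufficient by itself, since there are bowties with Lipschitz wings whose spectrum has gaps (Proposition \ref{prop.gap}). Second, and this is our main result, we determine the continuous part of $T_D$ up to unitary equivalence for every piecewise $C^{1,\gamma}$ inclusion without cusps (Theorem \ref{th.type}). For every bowtie in this class, curved or straight, symmetric or not,
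$$\sigma_{\rm ac}(T_D)=[0,1],\qquad \sigma_{\rm sc}(T_D)=\emptyset ,$$
the multiplicity is given by the angles, and eigenvalues can accumulate only at $1/2$. Even for a single corner this goes beyond \cite{P}: less regularity is needed, and accumulation at the ends of the essential spectrum is ruled out. We do not determine the spectral type in the presence of cusps.
\medskip

It is also shown in \cite{BDTZ} that, if the wings are separated by a distance $\delta$, eigenvalues fill the complement of the essential spectrum as $\delta\to0$; no rate is given. A similar effect had been observed numerically in \cite{HMM}. We prove in Theorem \ref{th.count} that the number of eigenvalues in $(0,\beta)$ is
$$\Lambda(\beta)\,|\log\delta|+O(1),$$
uniformly down to $\beta=0$. The closest results we know of are the leading-order Szeg\H{o} law for truncated chains in \cite{R}, and the oscillations in $\log\delta$ found in \cite{CCN} for a different eigenvalue problem at a rounded corner.
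\medskip

The proof of Theorem \ref{th.type} adjoins outgoing singular functions to a weighted space, as in \cite{BCC}, and applies the analytic Fredholm theorem, as in \cite{P}. We carry this out for systems and across thresholds, in a way that requires no description of the trace space on $\partial D$. The proof of Theorem \ref{th.count} combines weighted estimates in the manner of Kondratiev \cite{K} with a cut-and-paste device borrowed from relative index theory \cite{Bu}.
\medskip

Section \ref{sec.set} fixes the setting, and Section \ref{sec.disp} describes the singularity functions of a vertex. Inclusions with full spectrum are characterized in Section \ref{sec.full}, the spectral type is found in Section \ref{sec.type}, and close-to-touching wings are studied in Section \ref{sec.count}. Appendix \ref{sec.app} states three classical theorems used along the way.

\section{The Poincar\'e variational operator of a piecewise smooth inclusion}\label{sec.set}

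\subsection{The geometric setting}

Let $\Omega\subset\R^2$ be a smooth bounded domain containing $0$. A nonempty open set $D\Subset\Omega$ is called \emph{piecewise $C^1$} if it is the interior of its closure, and $\Gamma=\partial D$ is a finite union of compact, simple, regular $C^1$ arcs which meet only at common endpoints. These endpoints are the \emph{vertices}. Piecewise $C^{1,\gamma}$ inclusions, $0<\gamma\le1$, are defined in the same way.

Each arc has $D$ on exactly one side. Hence an even number $2n$ of arcs end at each vertex, and they bound $n$ \emph{wings}. The vertex is a \emph{neck} if $n\ge2$. It is a \emph{cusp} if two arcs leave it in the same direction. The inclusion is Lipschitz exactly when it has neither necks nor cusps.

\subsection{The operator}

Let $H=H^1_0(\Omega;\C)$, with inner product $\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla\bar v$ and norm $\|\cdot\|$. The operator $T=T_D$ is defined by $\langle Tu,v\rangle=\int_D\nabla u\cdot\nabla\bar v$. It is self-adjoint, and $0\le T\le\Id$. We write
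$$q_\beta(u,v)=\langle (T-\beta)u,v\rangle=\int_\Omega(\one_D-\beta)\nabla u\cdot\nabla\bar v\,dx,\qquad q_\beta(u)=q_\beta(u,u).$$
For a measurable set $E\subset\R^2$, the same formula defines an operator $T^\infty_E$ on the completion $\dot H^1(\R^2)$ of $C_c^\infty(\R^2)$ for the Dirichlet norm.

Let $H_\Gamma\subset H$ be the space of functions with zero trace on $\Gamma$, let $\Pi$ be the orthogonal projection onto it, and let $\h=H_\Gamma^\perp$. If $v\in H_\Gamma$, then $\one_Dv\in H$, because finite sets are removable for $H^1$. Thus $Tv=\one_Dv$. So $T$ commutes with $\Pi$, and on $H_\Gamma$ it is an orthogonal projection, with kernel
$$Y=\{u\in H:\ u=0\text{ in }D\}.$$
The nontrivial part of $T$ is its restriction to $\h$.

We shall localize by means of the following identity, valid for bounded $\mathsf c$ and real Lipschitz $\chi$:
\begin{equation}\label{eq.comm}
\int\mathsf c\,\nabla(\chi u)\cdot\nabla\bar v-\int\mathsf c\,\nabla u\cdot\nabla(\chi\bar v)=\int\mathsf c\,(u\nabla\bar v-\bar v\nabla u)\cdot\nabla\chi .
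\end{equation}

\section{Singularity functions and dispersion curves of a vertex}\label{sec.disp}

Consider a vertex with $n$ wings which is not a cusp. Its arcs leave in distinct directions $\theta_1,\dots,\theta_{2n}\in\T=\R/2\pi\Z$, and the tangent cone to $D$ is $E=\{\theta\in\omega\}$, where $\omega\subset\T$ is a union of $n$ intervals. Put $\epsilon_k=1$ if $\theta_k$ is the counterclockwise end of one of these intervals, and $\epsilon_k=-1$ otherwise. Let $\theta_{kl}\in[0,2\pi)$ be congruent to $\theta_k-\theta_l$.

The variable $t=-\log r$ turns the plane into the cylinder $\R\times\T$ and preserves the Dirichlet integral. By the Fourier transform in $t$, the operator $T_E^\infty$ is the direct integral of the operators $T(\xi)$ on $H^1(\T)$, $\xi\in\R\setminus\{0\}$, defined by
$$\langle T(\xi)\varphi,\psi\rangle_\xi=\int_\omega(\varphi'\bar\psi'+\xi^2\varphi\bar\psi),\quad\text{ where }\ \langle\varphi,\psi\rangle_\xi=\int_\T(\varphi'\bar\psi'+\xi^2\varphi\bar\psi).$$
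The relation $T(\xi)\varphi=\beta\varphi$ says that $r^{\pm i\xi}\varphi(\theta)$ is a singularity function of the kind used in \cite{BZ,BDTZ}.

On the functions vanishing at all the $\theta_k$, $T(\xi)$ is an orthogonal projection. Their orthogonal complement $\h_\xi$ consists of the functions $\varphi=\sum_lc_l\,g_\xi(\cdot-\theta_l)$, $c\in\C^{2n}$, where
\begin{equation}\label{eq.g}
g_\xi(\theta)=\frac{\cosh\xi(\pi-\theta)}{2\xi\sinh\pi\xi}=\frac1{2\pi}\sum_{j\in\Z}\frac{e^{ij\theta}}{j^2+\xi^2},\qquad 0\le\theta\le2\pi,
\end{equation}
is the Green function of $-\partial_\theta^2+\xi^2$ on $\T$. For such $\varphi$, integration by parts gives
\begin{equation}\label{eq.parts}
\int_\T(\varphi'\bar\psi'+\xi^2\varphi\bar\psi)=\sum_kc_k\bar\psi(\theta_k),\qquad \int_\omega(\varphi'\bar\psi'+\xi^2\varphi\bar\psi)=\sum_k(B(\xi)c)_k\bar\psi(\theta_k),
\end{equation}
where
\begin{equation}\label{eq.B}
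B_{kk}(\xi)=\frac12,\qquad B_{kl}(\xi)=-\epsilon_k\,\frac{\sinh\xi(\pi-\theta_{kl})}{2\sinh\pi\xi}\quad(k\ne l).
\end{equation}
Thus $B(\xi)$ is the matrix of $T(\xi)$ on $\h_\xi$, in a basis whose Gram matrix is $\Sigma(\xi)=(g_\xi(\theta_{kl}))$. The function $B(\zeta)$ is holomorphic for $|\Ima\zeta|<1$, and tends to $\frac12\Id$ at infinity in that strip.

\begin{lemma}\label{lem.disp}
There are real-analytic functions $b_j:\R\to[0,1]$, $1\le j\le 2n$, tending to $1/2$ at $\pm\infty$, and vectors $\bv_j(\xi)$, analytic on $\R\setminus\{0\}$ and meromorphic at $0$, such that:
\begin{itemize}
\item[(i)] $B\bv_j=b_j\bv_j$ and $\Sigma\bv_j\cdot\bar\bv_l=\delta_{jl}$ for real $\xi\ne0$;
\item[(ii)] the unordered list of the $b_j(\xi)$ is invariant under $\xi\mapsto-\xi$ and under $b\mapsto1-b$;
\item[(iii)] if $n\ge2$, every $\beta\in(0,1)\setminus\{1/2\}$ equals $b_j(\xi)$ for some $j$ and some $\xi>0$.
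\end{itemize}
\end{lemma}

\begin{proof}
\textit{(i):} Apply the Gram-Schmidt process to the canonical basis, for the inner product $\Sigma(\xi)$. The squared norms that occur are meromorphic at $0$ and positive on both sides of $0$, so they have meromorphic square roots. In the resulting basis, $B$ is meromorphic at $0$, and Hermitian with spectrum in $[0,1]$ for real $\xi\ne0$. It is therefore bounded, hence analytic on $\R$, and Theorem \ref{th.rellich} applies.

\textit{(ii):} $B$ is even. Moreover $B-\frac12=\epsilon F$, with $\epsilon={\rm diag}(\epsilon_k)$ and $F$ antisymmetric. Its transpose $-\epsilon(\epsilon F)\epsilon$ is similar to $-(B-\frac12)$.

\textit{(iii):} Take $\varphi\in\h_\xi$ equal to $1$ at both ends of one interval of $\omega$, and to $0$ at the other $\theta_k$. Its energy on $\omega$ is $O(\xi^2)$, while its total energy is bounded below, since $n\ge2$. So $\min_jb_j(0)=0$, and $\max_jb_j(0)=1$ by (ii). The intermediate value theorem concludes.
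\end{proof}

We call the $b_j$ the \emph{dispersion curves} of the vertex. For a corner of angle $\alpha$ ($n=1$), (\ref{eq.B}) gives
\begin{equation}\label{eq.corner}
\frac12\pm\frac{\sinh(\pi-\alpha)\xi}{2\sinh\pi\xi}.
\end{equation}
For two opposite wings of angle $\alpha$, one may take $\varphi$ even or odd about each axis of symmetry. The eigenvalues are then $x/(x+y)$, with $x=(\tanh\frac{\alpha\xi}2)^{\pm1}$ and $y=(\tanh\frac{(\pi-\alpha)\xi}2)^{\pm1}$, that is,
\begin{equation}\label{eq.sym}
\frac12\pm\frac{\cosh(\frac\pi2-\alpha)\xi}{2\cosh\frac\pi2\xi}\qquad\text{and}\qquad\frac12\pm\frac{\sinh(\frac\pi2-\alpha)\xi}{2\sinh\frac\pi2\xi}.
\end{equation}
Each curve in (\ref{eq.corner}) and (\ref{eq.sym}) is either constant or strictly monotone on $(0,\infty)$.

\section{Characterization of the inclusions with full spectrum}\label{sec.full}

\begin{theorem}\label{th.full}
Let $D$ be piecewise $C^1$. If $D$ has a neck or a cusp, then $\sigma(T_D)=\Sess(T_D)=[0,1]$. Otherwise, $0$ is isolated in $\sigma(T_D)$.
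\end{theorem}

\begin{proof}
\textit{Step 1: Blow-up.} Suppose that $x_j\in\overline D$, $r_j\to0$, and that the indicator functions of $E_j=(D-x_j)/r_j$ converge a.e. to $\one_E$. For $\varphi\in C_c^\infty(\R^2)$ and $j$ large, $\varphi_j=\varphi((\cdot-x_j)/r_j)$ belongs to $H$ and has the same norm as $\varphi$. Rescaling the test functions gives
$$\|(T_D-\beta)\varphi_j\|\le\|(T_E^\infty-\beta)\varphi\|+\|(\one_{E_j}-\one_E)\nabla\varphi\|_{L^2}.$$
The last term tends to $0$, so $\sigma(T^\infty_E)\subset\sigma(T_D)$. At a neck which is not a cusp, we take for $E$ the tangent cone. Lemma \ref{lem.disp}(iii) then gives $\sigma(T_D)=[0,1]$.
\medskip

\textit{Step 2: Cusps.} Here the limit is a laminate, as for the thin domains of \cite{AKM}. In suitable coordinates, the arcs leaving the cusp in a common direction are graphs $\phi_1(x)<\dots<\phi_{k}(x)$ over small $x>0$, with $k\ge2$ and $\phi_l(0)=\phi_l'(0)=0$. Let $r(x)=\min_l(\phi_{l+1}-\phi_l)(x)=o(x)$. Blow up at scale $r(x)$ around $(x,\phi_l(x))$, where $l$ realizes the minimum. Along a sequence $x\to0$, each arc either escapes to infinity or converges to a horizontal line. At least two lines are obtained, and their mutual distances are at least $1$. So $E=\R\times\omega$, where the set $\partial\omega\subset\R$ of nodes is finite and has at least two points.

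The Fourier transform in the first variable decomposes $T_E^\infty$ as in Section \ref{sec.disp}, with $\T$ replaced by $\R$. The space $\h_\xi$ consists of the $\varphi\in H^1(\R)$ solving $\varphi''=\xi^2\varphi$ off the nodes, and is parametrized by the nodal values. The extreme eigenvalues on $\h_\xi$ are continuous in $\xi>0$. They tend to $1/2$ as $\xi\to\infty$, since the energy on each interval is then asymptotic to $\xi$ times the sum of the squared moduli of its end values.

Now let $\xi\to0$. Given a bounded interval between consecutive nodes, take nodal values $1$ on its left and $0$ on its right. The energy is bounded below on that interval, and is $O(\xi)$ elsewhere. With three nodes or more, the interval can be chosen in either phase. With two nodes, use in addition the nodal values $(1,1)$, for which the energy is $O(\xi^2)$ between the nodes and $2\xi$ outside. In all cases the extreme eigenvalues tend to $0$ and $1$. Hence $\sigma(T_D)=[0,1]$. This set has no isolated point, so it is all essential spectrum.
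\medskip

\textit{Step 3: The Lipschitz case.} This is classical. By the extension theorem, for $u\in H$ there is $v\in H$ with $\nabla v=\nabla u$ in $D$ and $\|v\|^2\le C\langle Tu,u\rangle$. Since $u-v\in\Ker T$, we have $\|u\|^2\le\|v\|^2\le C\langle Tu,u\rangle$ whenever $u\perp\Ker T$.
\end{proof}

The $C^1$ assumption cannot be replaced by a Lipschitz one. Our example is invariant under a discrete group of dilations near its neck; Floquet theory was applied to such geometries in \cite{CHPV,R}.

\begin{proposition}\label{prop.gap}
Let $E_\e$ be the union of the Lipschitz wing $\{|\theta|<\frac\pi4+\e\cos(2\log r)\}$ and its image under $x\mapsto-x$, where $\e>0$ is small enough. If $D\Subset\Omega$ coincides with $E_\e$ near $0$ and is smooth elsewhere, then $\sigma(T_D)\ne[0,1]$.
\end{proposition}

\begin{proof}
For $\e=0$, (\ref{eq.sym}) shows that $T(\xi)$ has spectrum $\{0,b(\xi),\frac12,1-b(\xi),1\}$, where $b(\xi)=\frac12-(2\cosh\frac{\pi\xi}2)^{-1}$. We prove that $\beta=b(1)$ is not in $\Sess(T_D)$.
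\medskip

\textit{Step 1: $T^\infty_{E_\e}-\beta$ is invertible.} Let $h(\theta)=\sin2\theta$. The map $(t,\theta)\mapsto(t,\theta+\e h(\theta)\cos2t)$ sends $E_0=\R\times\omega$ onto $E_\e$. It pulls the form of $T^\infty_{E_\e}-\beta$ back to $\int(\one_\omega-\beta)M_\e\nabla u\cdot\nabla\bar v$, where $M_\e$ is $\pi$-periodic in $t$ and
$$M_\e=\Id+\e\begin{pmatrix}h'\cos2t&2h\sin2t\\2h\sin2t&-h'\cos2t\end{pmatrix}+O(\e^2).$$
The operator of this form is a direct integral over $s\in(-1,1)$ of operators $Q_\e(s)=Q_0(s)+O(\e)$, acting on the frequencies $\xi\in s+1+2\Z$. For $s$ outside any fixed neighborhood of $0$, $Q_0(s)$ is uniformly invertible, and so is $Q_\e(s)$ for small $\e$.

For small $s$, the spectrum of $Q_0(s)$ near $0$ consists of the two eigenvalues $b(s\pm1)-\beta$. At $s=0$ the eigenvectors are $e^{\pm it}\varphi(\theta)$, with $\varphi$ real and normalized. The Schur complement of $Q_\e(s)$ on these two modes is
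$$\begin{pmatrix}b'(1)s&c\,\e\\ c\,\e&-b'(1)s\end{pmatrix}+O(\e^2+s^2),\qquad c=-\int_\T(\one_\omega-\beta)\Big(\frac{h'}2(\varphi^2+\varphi'^2)+2h\varphi\varphi'\Big)d\theta .$$
Off the nodes $\varphi''=\varphi$, so the last bracket is $\frac12(hF)'$, with $F=\varphi^2+\varphi'^2$. Since $h(\theta_k)=\epsilon_k$,
$$c=-\frac12\sum_k\big((1-\beta)F_{\rm in}(\theta_k)+\beta F_{\rm out}(\theta_k)\big)<0,$$
where the subscripts denote limits from inside and outside $\omega$. As $b'(1)\neq0$, the singular values of the Schur complement are at least a constant times $\e+|s|$. So for fixed small $\e>0$, $Q_\e(s)$ is invertible uniformly in $s$.
\medskip

\textit{Step 2: Localization.} Suppose that $\|u_j\|=1$, $u_j\rightharpoonup0$ and $(T_D-\beta)u_j\to0$. Let $\chi$ be a cut-off function equal to $1$ near $0$, supported where $D$ and $E_\e$ coincide. Use (\ref{eq.comm}) and the compactness of $H^1(\Omega)\subset L^2(\Omega)$, with test functions in $\dot H^1(\R^2)$ normalized to have mean zero on $\Omega$. This gives $(T^\infty_{E_\e}-\beta)(\chi u_j)\to0$, so $\chi u_j\to0$ by Step 1. In the same way $(T_{D'}-\beta)((1-\chi)u_j)\to0$, for a smooth inclusion $D'$ which agrees with $D$ on the support of $1-\chi$. Since $\Sess(T_{D'})\subset\{0,\frac12,1\}$, we obtain $u_j\to0$, a contradiction.
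\end{proof}

\section{The spectral type of $T_D$}\label{sec.type}

In this section, $D$ is piecewise $C^{1,\gamma}$ and has no cusps. We now denote by $B$ and $\Sigma$ the direct sums, over all vertices, of the matrices of Section \ref{sec.disp}, and by $b_j,\bv_j$, $1\le j\le N$, all the corresponding curves and eigenvectors. For $\beta\ne1/2$, define the finite number
$$m(\beta)=\#\{(j,\xi):\ \xi>0,\ b_j(\xi)=\beta\}.$$
The set $\Theta$ of \emph{thresholds} consists of $1/2$, the numbers $b_j(0)$, and the critical values of the $b_j$. It can accumulate only at $1/2$.

\begin{theorem}\label{th.type}
The restriction of $T_D$ to $\h$ has the following properties.
\begin{itemize}
\item[(i)] It has no singular continuous spectrum.
\item[(ii)] Its eigenvalues can accumulate only at $1/2$, and those different from $1/2$ have finite multiplicity.
\item[(iii)] Its absolutely continuous part is unitarily equivalent to multiplication by $\beta$ on $\int_{(0,1)}^\oplus\C^{m(\beta)}\,d\beta$. In particular, $\sigma_{\rm ac}(T_D)=[0,1]$ if $D$ has a neck.
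\item[(iv)] For each real $\beta_0\ne1/2$ there is an integer $p\ge1$, equal to $1$ if $\beta_0\notin\Theta$, with the following property. For $u,v$ in a fixed dense subspace of $\h$, the function $\langle(T_D-\beta)^{-1}u,v\rangle$ extends from $\Ima\beta>0$ to a meromorphic function of $(\beta-\beta_0)^{1/p}$ near $0$.
\end{itemize}
\end{theorem}

We first represent $T$ on a dense subspace of $\h$. Cut each arc in two. This gives $N$ half-arcs, each issuing from one vertex. Choose regular $C^{1,\gamma}$ parametrizations $x_k(s)$, $0\le s\le1$, starting at the vertex and by arclength for small $s$. With $s=e^{-t}$, we encode a density $\phi$ on $\Gamma$ by
$$f_k(t)=s\,|x_k'(s)|\,\phi(x_k(s)),\qquad t>0,$$
and we use the spaces $X_a=\{f:\ e^{at}f\in L^2(\R_+;\C^N)\}$. Let $X_c$ be the space of square integrable $f$ with bounded support. Let $G(x,y)$ be the Dirichlet Green function of $-\Delta$ in $\Omega$; it differs from $-\frac1{2\pi}\log|x-y|$ by a smooth function. The single layer potential is
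$$Sf(x)=\sum_k\int_0^\infty G(x,x_k(e^{-t}))f_k(t)\,dt .$$
Finally, for distinct half-arcs $k,l$ issuing from the same vertex, put
$$\kappa_{kl}(\tau)=-\frac{\epsilon_k}{4\pi}\,\frac{\sin\theta_{kl}}{\cosh\tau-\cos\theta_{kl}},$$
and put $\kappa_{kl}=0$ otherwise. Then $|\kappa(\tau)|\le Ce^{-|\tau|}$, and a classical Fourier integral gives
\begin{equation}\label{eq.symbol}
\frac12\Id+\int_\R\kappa(\tau)e^{-i\zeta\tau}d\tau=B(\zeta),\qquad|\Ima\zeta|<1 .
\end{equation}

\begin{lemma}\label{lem.WH}
Let $a_0=\gamma/8$ and $0<a\le a_0$. The map $S:X_a\to\h$ is bounded and injective, and $SX_c$ is dense in $\h$. Moreover $TS=SA$ on $X_a$, where
\begin{equation}\label{eq.A}
Af(t)=\frac12f(t)+\int_0^\infty\kappa(t-t')f(t')\,dt'+P(t)\int_0^\infty f(t')\,dt'+Rf(t).
\end{equation}
Here $P(t)$ is a matrix of size $O(e^{-\gamma t})$, and $R:X_{-a_0}\to X_{a_0}$ is compact.
\end{lemma}

The lemma is proved at the end of this section.

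\begin{proof}[Proof of Theorem \ref{th.type}]
\textit{Step 1: Outgoing modes.} Fix a real $\beta_0\ne1/2$ and let $\Delta(\zeta,\beta)=\det(B(\zeta)-\beta)$. This function tends to $(\frac12-\beta)^N$ as $\zeta\to\infty$ in the strip, so $\Delta(\cdot,\beta_0)$ has finitely many zeros in $|\Ima\zeta|\le a_0$. Choose $a\in(0,a_0)$ such that those in $|\Ima\zeta|\le a$ are all real.

For $\beta$ near $\beta_0$, the zeros of $\Delta(\cdot,\beta)$ in $|\Ima\zeta|\le a$ lie near these real zeros, where $\Delta=\prod_j(b_j(\zeta)-\beta)$. Let $p$ be the least common multiple of the orders of the real zeros of the functions $b_j-\beta_0$ (with $p=1$ if there are none), and write
$$\beta=\beta_0+z^p,\qquad|z|<z_0,$$
with $z_0$ small. Near a zero, $b_j-\beta_0$ is a power of a local coordinate. Hence the roots of each equation $b_j(\zeta)=\beta$ are holomorphic functions of $z$, and they are simple and nonzero for $z\neq0$.

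On the sector ${\mathcal U}=\{0<|z|<z_0,\ 0<\arg z<\pi/p\}$ we have $\Ima\beta>0$, so no root is real. Let $\zeta_\mu(z)$, $1\le\mu\le m_0$, be the roots which lie in the upper half-plane for $z\in{\mathcal U}$, and let $j(\mu)$ be the corresponding indices. Set
$$\bm_\mu(z)(t)=e^{i\zeta_\mu t}\,\bv_{j(\mu)}(\zeta_\mu).$$
For $z\in{\mathcal U}$ these functions belong to $X_{a'}$ for some small $a'>0$. They are linearly independent modulo $X_a$, because $\Ima\zeta_\mu<a$ and the pairs $(j(\mu),\zeta_\mu)$ are distinct. By (\ref{eq.symbol}) and (\ref{eq.A}),
$$h_\mu(z):=(A-\beta)\bm_\mu(z)=\Big(\frac i{\zeta_\mu}P(t)-\int_{-\infty}^0\kappa(t-t')e^{i\zeta_\mu t'}dt'\Big)\bv_{j(\mu)}(\zeta_\mu)+R\,\bm_\mu(z).$$
Since $|\Ima\zeta_\mu|<a<a_0$, the right-hand side is an $X_a$-valued meromorphic function on the whole disc $|z|<z_0$. Its only possible pole is $z=0$.
\medskip

\textit{Step 2: Continuation of the resolvent.} Consider the operators
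$${\mathcal A}(z):\C^{m_0}\times X_a\to X_a,\qquad{\mathcal A}(z)(c,f)=\sum_\mu c_\mu h_\mu(z)+(A-\beta)f .$$
On $X_a$, $A-\beta$ is a compact perturbation of a Wiener-Hopf operator with symbol $B(\xi+ia)-\beta$. By Theorem \ref{th.GK}, it is Fredholm for all $|z|<z_0$.

Let $z\in{\mathcal U}$. On the real axis, each factor $b_j(\xi)-\beta$ stays in the lower half-plane and has equal limits at $\pm\infty$, so $\Delta(\cdot,\beta)$ has winding number $0$. By the argument principle, its winding number along $\Ima\zeta=a$ is $-m_0$. Thus $A-\beta$ has index $-m_0$, and ${\mathcal A}(z)$ has index $0$.

If ${\mathcal A}(z)(c,f)=0$, then $S(\sum c_\mu\bm_\mu+f)$ is annihilated by $T-\beta$. It vanishes, since $\beta$ is not real. As $S$ is injective, $c=0$ and $f=0$. So ${\mathcal A}(z)$ is invertible on ${\mathcal U}$.

We apply Theorem \ref{th.fred}, after multiplying the $h_\mu$ by a power of $z$. It shows that ${\mathcal A}(z)^{-1}f=(c(z)f,F(z)f)$, where $c$ and $F$ are meromorphic in the disc, with principal parts of finite rank. Decreasing $z_0$, we may assume that $0$ is the only possible pole. For $f\in X_a$ and $z\in{\mathcal U}$,
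\begin{equation}\label{eq.res}
(T-\beta)^{-1}Sf=\sum_\mu\big(c_\mu(z)f\big)\,S\bm_\mu(z)+SF(z)f .
\end{equation}

\textit{Step 3: Proof of (i), (ii) and (iv).} If $g\in X_c$, then $Sg$ is smooth near the vertices, so $Sg(x_k(e^{-t}))$ is a constant plus $O(e^{-t})$. Therefore
$$\langle S\bm_\mu(z),Sg\rangle=\sum_k\int_0^\infty\bm_{\mu,k}(z)(t)\,\overline{Sg(x_k(e^{-t}))}\,dt$$
extends meromorphically to the disc. Its only possible pole is $0$, with an order bounded independently of $g$. Together with (\ref{eq.res}), this proves (iv) for the subspace $SX_c$.

By Stone's formula, the spectral measure of each vector of $SX_c$ is absolutely continuous on $\{0<|\beta-\beta_0|<z_0^p\}$. By density, the same holds for every vector of $\h$. As $\beta_0\ne1/2$ is arbitrary, the singular spectrum can accumulate only at $1/2$. In particular it is countable, which proves (i).

Let $\Pi_0$ be the projection onto $\h\cap\Ker(T-\beta_0)$. By imposing finitely many linear conditions on $f\in X_a$, we can make $F(z)f$ regular at $0$, and make $c(z)f$ vanish there to any prescribed order. Then $\langle(T-\beta)^{-1}Sf,Sg\rangle$ stays bounded as $\beta\to\beta_0$, for every $g\in X_c$. Hence $\Pi_0Sf=0$. So $\Pi_0SX_a$ has finite dimension. It is dense in the range of $\Pi_0$, and (ii) follows.
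\medskip

\textit{Step 4: The energy of the outgoing modes.} Suppose now that $\beta_0\notin\Theta$. Then $p=1$, and we use the spectral parameter instead of $z$ as the variable. Let $J$ be a compact interval in $\{0<|\beta-\beta_0|<z_0\}\setminus\Theta$. For $\beta\in J$, the roots $\xi_\mu=\zeta_\mu(\beta)$ are real and nonzero, and
$$\zeta_\mu(\beta+i\eta)=\xi_\mu+i\eta/d_\mu+O(\eta^2),\qquad d_\mu:=b_{j(\mu)}'(\xi_\mu)>0 .$$
The outgoing modes thus correspond to the upward crossings of the level $\beta$. Each $b_j$ has as many upward as downward crossings, and by Lemma \ref{lem.disp}(ii) there are $2m(\beta)$ crossings in all. Hence $m_0=m(\beta)$. We claim that
\begin{equation}\label{eq.energy}
\lim_{\eta\downarrow0}\ \eta\,\langle S\bm_\mu(\beta+i\eta),S\bm_{\mu'}(\beta+i\eta)\rangle=\frac{d_\mu}2\,\delta_{\mu\mu'} .
\end{equation}

For half-arcs $k,l$ issuing from the same vertex, possibly equal, we have
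$$|x_k(s)-x_l(s')|=|se^{i\theta_k}-s'e^{i\theta_l}|\,\big(1+O(\max(s,s')^\gamma)\big).$$
So, for large $t$ and $t'$,
\begin{equation}\label{eq.G}
G(x_k(e^{-t}),x_l(e^{-t'}))=\frac{\min(t,t')}{2\pi}+\lambda_{kl}(t-t')+C_{kl}+O(e^{-\gamma\min(t,t')}),
\end{equation}
where $C_{kl}$ is a constant and $\lambda_{kl}(\tau)=-\frac1{2\pi}\log|1-e^{-|\tau|+i\theta_{kl}}|$. For different vertices, only the last two terms are present. Expanding the logarithm and comparing with (\ref{eq.g}) gives
$$\frac1{2\pi\xi^2}+\hat\lambda_{kl}(\xi)=\Sigma_{kl}(\xi).$$

Fix a large $t_0$, truncate both modes to $t>t_0$, and insert (\ref{eq.G}) in the double integral which gives their inner product. Put
$${\mathcal I}=\int_{t_0}^\infty e^{i(\zeta_\mu-\bar\zeta_{\mu'})t}dt=O(1/\eta).$$
Up to the components of the eigenvectors, the four terms of (\ref{eq.G}) contribute respectively
$$\frac{{\mathcal I}}{2\pi\zeta_\mu\bar\zeta_{\mu'}}+O_{t_0}(1),\qquad\hat\lambda_{kl}(\zeta_\mu)\,{\mathcal I}+O_{t_0}(1),\qquad O(1),\qquad O(e^{-\gamma t_0}/\eta).$$
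For the first, write $\min(t,t')=t_0+\int_{t_0}^\infty\one_{\tau<t}\one_{\tau<t'}d\tau$. For the second, use the exponential decay of $\lambda_{kl}$. In particular, the potentials of the truncated modes have norm $O(\eta^{-1/2})$. Those of the discarded parts have norm $O_{t_0}(1)$, so the truncation does not affect (\ref{eq.energy}).

If $\xi_\mu\ne\xi_{\mu'}$, then $\eta{\mathcal I}\to0$. Otherwise $\eta{\mathcal I}\to(1/d_\mu+1/d_{\mu'})^{-1}$, and the total coefficient of ${\mathcal I}$ tends to $\Sigma\bv_{j(\mu)}\cdot\bar\bv_{j(\mu')}=\delta_{\mu\mu'}$. Letting $\eta\to0$ and then $t_0\to\infty$ proves (\ref{eq.energy}).
\medskip

\textit{Step 5: Proof of (iii).} By (\ref{eq.res}) and (\ref{eq.energy}), for $f\in X_a$ the spectral measure of $Sf$ has on $J$ the density
$$\lim_{\eta\downarrow0}\frac\eta\pi\,\|(T-\beta-i\eta)^{-1}Sf\|^2=\frac1{2\pi}\sum_\mu d_\mu(\beta)\,|c_\mu(\beta)f|^2 .$$
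By polarization, the rule
$$\psi(T)Sf\ \longmapsto\ \psi(\beta)\Big(\sqrt{d_\mu(\beta)/2\pi}\ c_\mu(\beta)f\Big)_{1\le\mu\le m_0},$$
for bounded Borel functions $\psi$ supported in $J$, extends to an isometry from $\one_J(T)\h$ into $L^2(J;\C^{m_0})$. It carries $T$ to multiplication by $\beta$.

For each $\beta\in J$, the map $c(\beta):X_a\to\C^{m_0}$ is onto, since it sends the $h_\mu(\beta)$ to the canonical basis. Letting $f$ range over a countable dense set, we see that a function orthogonal to the range of the isometry vanishes a.e. The isometry is therefore unitary. Countably many such intervals $J$ cover $\R$ up to a countable set. This proves (iii), whose last assertion follows from Lemma \ref{lem.disp}(iii).
\end{proof}

Formulas (\ref{eq.corner}) and (\ref{eq.sym}) now give the following.

\begin{corollary}\label{cor.type}
(i) For the bowtie of \cite{BDTZ}, with two opposite wings of angle $\alpha$ and no other corner, the absolutely continuous spectrum has multiplicity $2$ on $\{|\beta-\frac12|<|\frac12-\frac\alpha\pi|\}$, and multiplicity $1$ on the rest of $[0,1]$.

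(ii) Let $D$ be Lipschitz and piecewise $C^{1,\gamma}$, and let $2\pi\beta_*$ be the smallest of its interior and exterior angles. Then $\Sess(T_D|_\h)=[\beta_*,1-\beta_*]$. If $\beta_*<1/2$, only finitely many eigenvalues lie outside this interval.
\end{corollary}

\begin{proof}[Proof of Lemma \ref{lem.WH}]
If $f\in X_a$, H\"older's inequality shows that $\phi\in L^{1+a}(\Gamma)$. Traces of functions of $H$ belong to every Lebesgue space on $\Gamma$ with finite exponent. So $S:X_a\to H$ is bounded, and $\langle Sf,v\rangle=\int_\Gamma\phi\bar v$ for $v\in H$. This identity shows that $S$ is injective, that $SX_a\subset\h$, and that $(SX_c)^\perp=H_\Gamma$.

Let $\nu$ be the outer normal to $D$. For $v\in C_c^\infty(\Omega)$ vanishing near the vertices, Green's formula and the jump relation give
\begin{equation}\label{eq.jump}
\int_D\nabla Sf\cdot\nabla\bar v=\int_\Gamma\Big(\frac{\phi(x)}2+\int_\Gamma\partial_{\nu_x}G(x,y)\phi(y)\,ds(y)\Big)\bar v(x)\,ds(x).
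\end{equation}
Such $v$ are dense in $H$. So it suffices to show that the operator in brackets takes the form (\ref{eq.A}), which is bounded on $X_a$. With $s=e^{-t}$ and $s'=e^{-t'}$, its integral part has the kernel
$$K_{kl}(s,s')=s\,|x_k'(s)|\,\partial_{\nu_x}G(x_k(s),x_l(s'))$$
with respect to $dt'$. Set $P_{kl}(t)=K_{kl}(s,0)$, and let $R$ have the kernel $r_{kl}=K_{kl}-P_{kl}-\kappa_{kl}(t-t')$. We claim that $|P_{kl}|\le Cs^\gamma$ and
\begin{equation}\label{eq.r}
|r_{kl}|\le C\min(s,s')^{\gamma/2}\,\big(1+|t-t'|^{\gamma-1}\big).
\end{equation}
Recall that $|(x-y)\cdot\nu_x|\le C|x-y|^{1+\gamma}$ when $x$ and $y$ lie on the same arc.

The smooth part of $G$ contributes $O(s)$ to $P_{kl}$ and $O(ss')$ to $r_{kl}$. So does the logarithmic part for half-arcs issuing from different vertices, except near a common midpoint. There the kernel is $O((t+t')^{\gamma-1})$, which is compatible with (\ref{eq.r}).

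Consider now the logarithmic part for half-arcs with the same vertex. The inequality just recalled gives $|P_{kl}|\le Cs^\gamma$ and $|K_{kk}|\le Cs|s-s'|^{\gamma-1}$. For $k\ne l$, the distance $|x_k(s)-x_l(s')|$ is comparable to $s+s'$, because there is no cusp. Replacing both arcs by their tangent rays turns $K_{kl}$ into $\kappa_{kl}$, with an error $O(s(s+s')^{\gamma-1})$. In both cases,
$$|r_{kl}|\le Cs^\gamma\big(1+|t-t'|^{\gamma-1}\big).$$
This gives (\ref{eq.r}) when $s'\ge cs$, for a small fixed $c>0$. When $s'<cs$, we also have $|K_{kl}-P_{kl}|+|\kappa_{kl}|\le Cs'/s$, by the mean value theorem. Then (\ref{eq.r}) follows from $\min(s^\gamma,s'/s)\le(s')^{\gamma/2}$.

By (\ref{eq.r}), the kernel $e^{a_0(t+t')}r_{kl}$ is bounded by $Ce^{-\gamma(t+t')/8}(1+|t-t'|^{\gamma-1})$. By Schur's test, it defines a norm limit of Hilbert-Schmidt operators on $L^2(\R_+)$. Hence $R:X_{-a_0}\to X_{a_0}$ is compact.
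\end{proof}

\section{Counting the resonances of a bowtie with close-to-touching wings}\label{sec.count}

Let $D=D_1\cup\dots\cup D_n$, $n\ge2$, be piecewise $C^{1,\gamma}$ without cusps. We assume that the $D_j$ are connected Lipschitz domains, with $\overline{D_j}\cap\overline{D_l}=\{0\}$ for $j\ne l$. Let $E_j$ be the closed sector tangent to $D_j$ at $0$. Choose vectors $y_j$ such that the sets $E_j+y_j$ are pairwise disjoint, and put
$$D_{j,\delta}=D_j+\delta y_j,\qquad D_\delta=D_{1,\delta}\cup\dots\cup D_{n,\delta}.$$
The configuration of \cite{BDTZ} corresponds to $y_1=-y_2=(\frac12,0)$. For small $\delta>0$ and $j\ne l$,
\begin{equation}\label{eq.sep}
\dist(x,D_{j,\delta})+\dist(x,D_{l,\delta})\ge c\,(|x|+\delta),\qquad x\in\Omega .
\end{equation}
Indeed, this holds for the sectors by scaling and compactness. Near $0$, replacing the sectors by the wings costs $O((|x|+\delta)^{1+\gamma})$, and away from $0$ the inequality is clear. In particular, $D_\delta$ is Lipschitz.

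Let $2\pi\beta_*$ be the smallest interior or exterior angle of the domains $D_j$. By Corollary \ref{cor.type}, the spectrum of $T_{D_\delta}$ is discrete in $(0,\beta_*)\cup(1-\beta_*,1)$. For $\beta<\beta_*$, let $N^-_\delta(\beta)$ and $N^+_\delta(\beta)$ be the numbers of its eigenvalues in $(0,\beta)$ and in $(1-\beta,1)$, counted with multiplicity. From now on, $\omega$, $B$ and $b_1,\dots,b_{2n}$ refer to the neck of $D$ at $0$. Set
$$\Lambda(\beta)=\frac1{2\pi}\sum_{j=1}^{2n}\big|\{\xi\in\R:\ b_j(\xi)<\beta\}\big| .$$

\begin{theorem}\label{th.count}
For every $\beta_1\in(0,\beta_*)$, there are $C,\delta_0>0$ such that
$$\big|\,N_\delta^\pm(\beta)-\Lambda(\beta)\,|\log\delta|\,\big|\le C\qquad\text{for all }\ 0<\beta\le\beta_1,\quad 0<\delta<\delta_0 .$$
\end{theorem}

The remainder cannot be $o(1)$, since $N^\pm_\delta$ is an integer. Below, $T$, $q_\beta$, $\Pi$, $H_\Gamma$, $Y$ and $\h$ refer to $D_\delta$. We say that a property holds \emph{up to bounded codimension} if it holds on a closed subspace whose codimension is bounded independently of $\delta$ and $\beta$.
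\medskip

For a small $\rho>0$, consider the annulus $Z=\{\delta/\rho<|x|<\rho\}$, and put
$$t=\log(\rho/|x|)\in(0,L),\qquad L=|\log\delta|+2\log\rho,\qquad d(t)=\min(t,L-t).$$
In $Z$, the arcs of $\partial D_\delta$ are graphs $\theta=\theta_k+\vartheta_k(t)$, with $|\vartheta_k|+|\vartheta_k'|\le C(|x|^\gamma+\delta/|x|)$. A change of the angular variable, affine between consecutive arcs, identifies $Z$ with $(0,L)\times\T$ and $D_\delta\cap Z$ with $(0,L)\times\omega$. The Dirichlet form becomes $\int M\nabla u\cdot\nabla\bar v\,dt\,d\theta$, where
\begin{equation}\label{eq.M}
|M-\Id|\le C\rho^\gamma e^{-\gamma d(t)}
\end{equation}
and $C$ is independent of $\rho$ and $\delta$. Let $w=e^{-\gamma d(t)/4}$ in $Z$ and $w=1$ elsewhere, and define
$$\|u\|_w=\|w\nabla u\|_{L^2(\Omega)}\le\|u\|,\qquad\N_\beta(u)=\|(T-\beta)u\|+\|\Pi u\| .$$

\begin{lemma}\label{lem.hardy}
Fix $\rho$ small enough, and let $J=[0,\beta_1]\cup[1-\beta_1,1]$. There is $C_0\ge1$ such that, for small $\delta$ and all $\beta\in J$,
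\begin{equation}\label{eq.hardy}
\|u\|_w\le C_0\,\N_\beta(u)\qquad\text{up to bounded codimension.}
\end{equation}
\end{lemma}

We first deduce the theorem. The idea is to cut out the middle of $Z$ and close it into a flat torus, whose spectrum is explicit. The lemma shows that this changes the count by a bounded amount.

\begin{proof}[Proof of Theorem \ref{th.count}]
\textit{Step 1: Surgery.} Let $\ell$ be a large constant, and let $\delta$ be so small that $L>2\ell+4$. Replace $M$ by $\Id$ where $d(t)>\ell-1$, and cut $\Omega$ along the circles $t=\ell$ and $t=L-\ell$. Glue the two end pieces to each other, which gives a surface $\tilde\Omega$. Glue the two ends of the middle piece, which gives a flat torus ${\mathcal T}$ of length $L-2\ell$.

Both surfaces inherit an inclusion and a Dirichlet form. On $\tilde H=H^1_0(\tilde\Omega)\oplus(H^1({\mathcal T})/\C)$ we define $\tilde T$, $\tilde q_\beta$, $\tilde H_\Gamma$, $\tilde\Pi$, $\tilde Y$, $\tilde\h$ and $\tilde\N_\beta$ as before.

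Choose a smooth path $\mathsf U(s)$ of unitary $2\times2$ matrices, equal to the identity for $s\le-1$ and to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $s\ge1$. For $u\in H$, define $Uu$ on the collars $|s|<1$ of the two seams by
$$\begin{pmatrix}Uu|_{\tilde\Omega}(s,\theta)\\ Uu|_{{\mathcal T}}(s,\theta)\end{pmatrix}=\mathsf U(s)\begin{pmatrix}u(\ell+s,\theta)\\u(L-\ell+s,\theta)\end{pmatrix},$$
and let $Uu=u$ elsewhere. This is an isomorphism from $H$ onto $H^1_0(\tilde\Omega)\oplus H^1({\mathcal T})$. It induces a surjection $U:H\to\tilde H$, with $UY=\tilde Y$ and $UH_\Gamma=\tilde H_\Gamma$.

Let $\e=(12C_0)^{-2}$. We claim that, if $\ell$ is large enough, there is a subspace $V$ of bounded codimension such that
\begin{equation}\label{eq.close}
|\langle Uu,Uv\rangle-\langle u,v\rangle|+|\tilde q_\beta(Uu,Uv)-q_\beta(u,v)|\le\e\,\|u\|_w\|v\|_w,\qquad u,v\in V,\ \beta\in[0,1].
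\end{equation}
By (\ref{eq.M}), the change of $M$ costs at most $Ce^{-\gamma\ell/2}\|u\|_w\|v\|_w$; this fixes $\ell$. Since $\mathsf U$ is unitary, the only other errors come from $\mathsf U'(s)$. They are integrals over the two collars in which $u$ or $v$ appears undifferentiated. On the collars $w$ is bounded below, and finitely many orthogonality conditions make $\|u\|_{L^2}\le\e'\|\nabla u\|_{L^2}$ there, for any given $\e'>0$. This proves (\ref{eq.close}). In particular, $\|Uv\|\le2\|v\|$ on $V$.
\medskip

\textit{Step 2: Transfer of (\ref{eq.hardy}).} For $\beta\in J$, consider the $u\in V$ which lie in the subspace given by Lemma \ref{lem.hardy} and satisfy $(T-\beta)u\in V$ and $\Pi u\in V$. They form a subspace $V_\beta$ of bounded codimension. Taking $v=(T-\beta)u$, and then $v=\Pi u$, in (\ref{eq.close}) gives
$$\|(T-\beta)u\|\le2\|(\tilde T-\beta)Uu\|+\e\|u\|_w,\qquad\|\Pi u\|\le2\|\tilde\Pi Uu\|+\e\|u\|_w .$$
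Inserting this in (\ref{eq.hardy}), we obtain
\begin{equation}\label{eq.hardy2}
\|u\|_w\le4C_0\,\tilde\N_\beta(Uu),\qquad u\in V_\beta .
\end{equation}

\textit{Step 3: Comparison of the counting functions.} Let $0<\beta\le\beta_1$ and ${\mathcal E}=\one_{[\beta,1]}(T)H$. Put
$$I(\beta)=\codim(Y+{\mathcal E})=\dim\one_{[0,\beta)}(T)\h ,$$
and define $\tilde{\mathcal E}$ and $\tilde I(\beta)$ likewise. The kernel of $T$ consists of the functions that are constant on each wing, so $I(\beta)=N^-_\delta(\beta)+n$. We use two facts, which hold equally with tildes.

\begin{itemize}
\item[(a)] \emph{If $q_\beta\ge0$ on a subspace ${\mathcal F}$, then $I(\beta)\le\codim(Y+{\mathcal F})$.} Indeed, let $u=y+f$ be orthogonal to $Y$, with $y\in Y$ and $f\in{\mathcal F}$. Then $q_\beta(u)=q_\beta(f)+\beta\|y\|^2\ge0$. So $Y+{\mathcal F}$ meets $\one_{[0,\beta)}(T)\h$ only at $0$.

\item[(b)] \emph{If $u\in{\mathcal E}$, then $\N_\beta(u)^2\le9\,q_\beta(u)$.} Indeed, $\|(T-\beta)u\|^2\le q_\beta(u)$ by the spectral theorem. Moreover $\Pi u\in{\mathcal E}\cap H_\Gamma$, so $T\Pi u=\Pi u$. Hence $(1-\beta)\|\Pi u\|\le\|(T-\beta)u\|$, and $1-\beta\ge1/2$.
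\end{itemize}

For $u\in{\mathcal E}\cap V_\beta$, (\ref{eq.hardy}) and (b) give $\e\|u\|_w^2\le q_\beta(u)$. So $\tilde q_\beta(Uu)\ge0$ by (\ref{eq.close}), and (a) yields
$$\tilde I(\beta)\le\codim\big(Y+({\mathcal E}\cap V_\beta)\big)\le I(\beta)+\codim V_\beta .$$
Conversely, for $u\in U^{-1}\tilde{\mathcal E}\cap V_\beta$, (\ref{eq.hardy2}) and (b) give $\e\|u\|_w^2\le\tilde q_\beta(Uu)$. So $q_\beta(u)\ge0$. Since $Y+U^{-1}\tilde{\mathcal E}=U^{-1}(\tilde Y+\tilde{\mathcal E})$ has codimension $\tilde I(\beta)$, (a) yields $I(\beta)\le\tilde I(\beta)+\codim V_\beta$. Therefore
$$N_\delta^-(\beta)=\tilde I(\beta)+O(1).$$

\textit{Step 4: Computation of $\tilde I(\beta)$.} The operator $\tilde T$ is the direct sum of its parts on $\tilde\Omega$ and on ${\mathcal T}$.

Let $\tilde u\in\tilde\h$ vanish on ${\mathcal T}$. Then $\tilde u=Uu$, where $u$ depends linearly on $\tilde u$ and vanishes for $d(t)>\ell+1$. Hence $\|u\|\le C\|u\|_w$. For each $\beta'\in[0,\beta_1]$, (\ref{eq.hardy2}) now gives $\|\tilde u\|\le C_1\|(\tilde T-\beta')\tilde u\|$ up to bounded codimension, with $C_1$ independent of $\delta$ and $\beta'$. So the spectral subspace of this part of $\tilde T|_{\tilde\h}$ for $(\beta'-1/C_1,\beta'+1/C_1)$ has bounded dimension. A fixed number of such intervals cover $[0,\beta_1]$. Thus $\tilde\Omega$ contributes $O(1)$ to $\tilde I(\beta)$.

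On ${\mathcal T}$ we expand in Fourier series in $t$. The frequency $0$ contributes at most $2n$. Each nonzero frequency $\xi\in\frac{2\pi}{L-2\ell}\Z$ contributes $\#\{j:b_j(\xi)<\beta\}$. For $\beta\le\beta_1$, the set $\{b_j<\beta\}$ lies in a fixed compact interval, on which $b_j$ is piecewise monotone. It is therefore a union of a bounded number of intervals, and
$$\tilde I(\beta)=(L-2\ell)\,\Lambda(\beta)+O(1)=\Lambda(\beta)\,|\log\delta|+O(1).$$

This proves the result for $N^-_\delta$. For $N_\delta^+$, repeat Steps 3 and 4 with $\Id-T$ in place of $T$, with $\N_{1-\beta}$ in place of $\N_\beta$, and with the functions vanishing outside $D_\delta$ in place of $Y$. The number $n$ is replaced by the number of holes of the wings. By Lemma \ref{lem.disp}(ii), the curves $1-b_j$ give the same function $\Lambda$.
\end{proof}

\begin{corollary}
Let $0<\beta_1<\beta_*$, and let $\delta$ be small.

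(i) The largest gap of $\sigma(T_{D_\delta})$ in $[0,\beta_1]$ has a length between $c/|\log\delta|$ and $C/|\log\delta|$, for some $c,C>0$.

(ii) For the bowtie of \cite{BDTZ} with $\alpha\le2\pi/3$, the $k$-th positive eigenvalue of $T_{D_\delta}$, as long as it is less than $\beta_1$, equals
$$b\Big(\frac{\pi(k+O(1))}{|\log\delta|}\Big),\qquad\text{where }\ b(\xi)=\frac12-\frac{\cosh(\frac\pi2-\alpha)\xi}{2\cosh\frac\pi2\xi},$$
uniformly in $k$ and $\delta$.
\end{corollary}

\begin{proof}
\textit{(i):} One dispersion curve sweeps $[0,\beta_1]$ with bounded slope, so $\Lambda(\beta')-\Lambda(\beta)\ge c(\beta'-\beta)$ for $0\le\beta<\beta'\le\beta_1$. This gives the upper bound. The lower bound holds because $(0,\beta_1)$ contains only $O(|\log\delta|)$ eigenvalues.

\textit{(ii):} Here $\beta_*=\alpha/2\pi$. The second pair of curves in (\ref{eq.sym}) has minimum $\min(\alpha,\pi-\alpha)/\pi$, which is at least $\beta_*$ when $\alpha\le2\pi/3$. So only $b$ contributes, and $\Lambda(b(\xi))=\xi/\pi$ whenever $\xi>0$ and $b(\xi)<\beta_*$.
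\end{proof}

It remains to establish the weighted estimate.

\begin{proof}[Proof of Lemma \ref{lem.hardy}]
\textit{Step 1: The flat cylinder.} We claim that there is a constant $C$ with the following property. For each $\beta\in J$, one can find $a\in(0,\gamma/4)$ such that every compactly supported $u\in H^1(\R\times\T)$ satisfies
\begin{equation}\label{eq.cyl}
\|e^{-at}u\|_{H^1}\le C\sup_v\Big|\int(\one_\omega-\beta)\nabla u\cdot\nabla\bar v\Big|+C\sup_{v=0\text{ on }\R\times\partial\omega}\Big|\int\nabla u\cdot\nabla\bar v\Big|,
\end{equation}
both suprema being taken over $\|e^{at}v\|_{H^1}\le1$. The estimate is stable under small changes of $\beta$, and $J$ is compact, so we may fix $\beta$. As $\beta\ne1/2$, we can choose $a$ such that $B(\zeta)-\beta$ is invertible on the line $\zeta=\xi-ia$, $\xi\in\R$.

By Plancherel's theorem, it suffices to prove the corresponding estimate on $\T$, uniformly in $\xi$. There the integrand is $\varphi'\bar\psi'+\zeta^2\varphi\bar\psi$, and the squared norm is $\int_\T|\varphi'|^2+(1+\xi^2)|\varphi|^2$.

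For large $|\xi|$, the estimate holds with $\xi$ in place of $\zeta$, because $b_j(\xi)\to1/2\ne\beta$. Restoring $\zeta$ is a perturbation of size $O(1/|\xi|)$. For bounded $\xi$, the forms depend continuously on $\xi$, and differ by compact forms from those at one large value of $\xi$. So it is enough to show that $\varphi=0$ when both suprema vanish. The vanishing of the second gives $\varphi''=\zeta^2\varphi$ off the nodes. Since $\zeta\notin i\Z$, this means $\varphi=\sum c_lg_\zeta(\cdot-\theta_l)$. By (\ref{eq.parts}), which remains valid for complex $\zeta$, the vanishing of the first gives $(B(\zeta)-\beta)c=0$. Hence $c=0$.
\medskip

\textit{Step 2: A single wing.} Let $\N^j_\beta$ be defined like $\N_\beta$, for the inclusion $D_{j,\delta}$ alone. We claim that, for $\beta\in J$,
\begin{equation}\label{eq.wing}
\|u\|\le C\,\N_\beta^j(u)\qquad\text{up to bounded codimension.}
\end{equation}
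For $\delta=0$, this follows from Corollary \ref{cor.type}(ii), since $J$ is at a positive distance from $[\beta_*,1-\beta_*]$. For small $\delta$, use a diffeomorphism of $\Omega$ which maps $D_j$ onto $D_{j,\delta}$ and is $O(\delta)$-close to the identity in $C^1$. It changes the forms by $O(\delta)$, and this error is absorbed in the left-hand side.
\medskip

\textit{Step 3: Commutators.} We call \emph{caps} the sets $\{x\in\Omega:|x|>\rho/e\}$ and $\{|x|<e\delta/\rho\}$. Let $K$ be a cap, or one of the annuli $\{0<t<1\}$ and $\{L-1<t<L\}$. Up to a dilation, $K$ is a fixed smooth domain, and $w\ge1/e$ on $K$. Suppose that $|\nabla\chi|\le C/(|x|+\delta)$, and let $\mathsf c$ be $1$ or $\one_{D_\delta}-\beta$. For every $\e'>0$ we have, up to bounded codimension in $u$,
\begin{equation}\label{eq.small}
\Big|\int_K\mathsf c\,(u\nabla\bar v-\bar v\nabla u)\cdot\nabla\chi\Big|\le\e'\,\|u\|_w\,\|\nabla v\|_{L^2(K)}\qquad\text{for all }v\in H^1(K).
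\end{equation}
To see this, rescale $K$, and require $u$ and $\mathsf c\nabla u\cdot\nabla\chi$ to be orthogonal in $L^2(K)$ to the Neumann eigenfunctions with eigenvalue less than $\mu$. The left-hand side is then at most $C\mu^{-1/2}\|\nabla u\|_{L^2(K)}\|\nabla v\|_{L^2(K)}$.
\medskip

\textit{Step 4: The annulus.} Let $\chi_Z(t)$ vanish outside $Z$ and equal $1$ for $1\le t\le L-1$, with $|\chi_Z'|\le1$. Apply (\ref{eq.cyl}) to $\chi_Zu$. By (\ref{eq.M}), inserting $M$ in the two integrals costs $C\rho^\gamma\|e^{-at}\chi_Zu\|_{H^1}$. We fix $\rho$ so small that this term is absorbed in the left-hand side.

If $\|e^{at}v\|_{H^1}\le1$, then $v$ is bounded in $H^1((0,L)\times\T)$, so $\|\chi_Zv\|\le C$. Moreover, $\chi_Zv\in H_\Gamma$ when $v$ vanishes on $\R\times\partial\omega$. By (\ref{eq.comm}) and (\ref{eq.small}),
$$\|e^{-at}\chi_Zu\|_{H^1}\le C\N_\beta(u)+C\e'\|u\|_w$$
up to bounded codimension. The same holds with $L-t$ in place of $t$. Since $w\le e^{-at}+e^{-a(L-t)}$ in $Z$,
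\begin{equation}\label{eq.neck}
\|\chi_Zu\|_w\le C\N_\beta(u)+C\e'\|u\|_w .
\end{equation}

\textit{Step 5: The caps.} By (\ref{eq.sep}), there is a Lipschitz partition of unity $\psi_1,\dots,\psi_n$ on $\Omega$ such that $|\nabla\psi_j|\le C/(|x|+\delta)$, and $\psi_j$ vanishes near $\overline{D_{l,\delta}}$ for $l\ne j$. Then $1-\chi_Z$ is the sum of the $2n$ Lipschitz functions $\chi=\psi_j(1-\chi_Z)\one_K$, where $K$ is a cap. On the support of $\chi$, the inclusions $D_\delta$ and $D_{j,\delta}$ coincide.

We apply (\ref{eq.wing}) to $\chi u$, and estimate $\N^j_\beta(\chi u)$ by duality, using (\ref{eq.comm}) and (\ref{eq.small}). This requires the bound $\|\chi v\|\le C\|\nabla v\|_{L^2(\Omega)}$ for the test functions $v$. On the outer cap, it is Poincar\'e's inequality in $\Omega$. On the inner cap, we treat the two terms of $\N^j_\beta$ separately.
\begin{itemize}
\item In the first term, only $\nabla v$ appears. So we may subtract from $v$ its mean over $K$, and use the Poincar\'e-Wirtinger inequality.
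\item In the second term, $v$ vanishes on $\partial D_{j,\delta}$, so $\chi v\in H_\Gamma$. This curve meets each circle of the annulus $\{L-1<t<L\}$. Poincar\'e's inequality therefore holds on the rescaled cap, uniformly in $\delta$.
\end{itemize}
We conclude that $\|\chi u\|\le C\N_\beta(u)+C\e'\|u\|_w$ up to bounded codimension. Adding these $2n$ inequalities to (\ref{eq.neck}) gives
$$\|u\|_w\le C\N_\beta(u)+C\e'\|u\|_w,$$
with $C$ independent of $\e'$. Choosing $\e'$ small proves (\ref{eq.hardy}).
\end{proof}

\appendix
\section{Three classical results from operator theory}\label{sec.app}

The first result is due to Rellich; see \cite[Chapter II, \S6]{Kato}.

\begin{theorem}\label{th.rellich}
A real-analytic family of Hermitian matrices on $\R$ has real-analytic eigenvalues and a real-analytic orthonormal basis of eigenvectors.
\end{theorem}

The second is due to Gohberg and Krein; see \cite[Chapter XII]{GGK}. The sign of the index depends on the convention for the Fourier transform.

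\begin{theorem}\label{th.GK}
Let $c\in\C\setminus\{0\}$, $\kappa\in L^1(\R;\C^{N\times N})$ and $\hat\kappa(\xi)=\int\kappa(\tau)e^{-i\xi\tau}d\tau$. Suppose that $\det(c+\hat\kappa)$ does not vanish on $\R$. Then $f\mapsto cf+\int_0^\infty\kappa(\cdot-t')f(t')\,dt'$ is a Fredholm operator on $L^2(\R_+;\C^N)$. Its index is the winding number of $\det(c+\hat\kappa(\xi))$ about $0$, as $\xi$ runs from $-\infty$ to $+\infty$.
\end{theorem}

The third is the analytic Fredholm theorem; see \cite[Chapter XI]{GGK}.

\begin{theorem}\label{th.fred}
Let ${\mathcal A}(z)$ be a holomorphic family of Fredholm operators between two Hilbert spaces, defined on a disc and invertible at one point. Then ${\mathcal A}(z)$ is invertible outside a discrete set. Its inverse is meromorphic, and the coefficients of the principal parts have finite rank.
\end{theorem}

\end{document}
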